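\documentclass[12pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}

\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}{Definition}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ball}{\mathcal{B}}
\newcommand{\exc}{\mathcal{E}}
\newcommand{\PS}{\mathcal{P}_\Sigma}
\newcommand{\hf}{\hat f_n}
\newcommand{\heta}{\hat\eta_n}

\begin{document}

\title{\bf A short proof of the fast learning rates for plug-in classifiers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Audibert and Tsybakov showed that, under the margin and strong density
assumptions, the locally polynomial plug-in classifier has excess risk
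$O(n^{-\beta(1+\alpha)/(2\beta+d)})$. We prove this theorem, and the
exponential inequality behind it, from first principles in less than two
pages, for the same classifier and the same class of distributions. The
design matrix is never compared with its expectation. Instead, the sample
points near the point to be classified are divided into groups of fixed size,
each of which almost surely determines a polynomial. No compactness argument,
matrix concentration or peeling is needed. We also give a direct proof of the
minimax lower bound, and we show that a moment condition on the kernel, needed
in the original proof but missing from its statement, cannot be omitted.
\end{abstract}

\noindent{\bf Short title.} Short Proof of Fast Rates

\section{Introduction}

We observe independent copies $(X_1,Y_1),\dots,(X_n,Y_n)$ of a pair
$(X,Y)\in\R^d\times\{0,1\}$ with law $P$. Write $P_X$ for the law of $X$,
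$\eta(x)=P(Y=1\mid X=x)$ for the regression function, and
$R(f)=P(Y\ne f(X))$ for the risk of a decision rule $f$. The risk is smallest
for the Bayes rule $f^*=\one_{\{\eta\ge1/2\}}$, and a classifier $\hf$ built
from the sample has excess risk
\begin{equation}\label{excess}
\exc(\hf)\triangleq\E R(\hf)-R(f^*)
=\int|2\eta(x)-1|\;\PP\big(\hf(x)\ne f^*(x)\big)\,P_X(dx)
\end{equation}
[cf.\ Devroye, Gy\"orfi and Lugosi (1996), Theorem 2.2]. A {\it plug-in rule}
is a classifier $\one_{\{\heta\ge1/2\}}$, where $\heta$ estimates $\eta$. Such
a rule errs mostly where $\eta$ is near $1/2$. The {\it margin assumption} of
Mammen and Tsybakov (1999) limits the mass of that region.

\medskip
{\bf Assumption (MA).} {\it For some $C_0>0$ and $\alpha\ge0$,
$$
P_X\big(0<|\eta(X)-1/2|\le t\big)\le C_0t^\alpha\qquad\text{for all } t>0 .
$$}

The main theorem of Audibert and Tsybakov (2005, 2007), their Theorem 3.3,
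concerns a $\beta$-H\"older regression function and a marginal density bounded
above and below on a regular support. It says that under (MA) the locally
polynomial plug-in rule has excess risk $O(n^{-\beta(1+\alpha)/(2\beta+d)})$.
This rate can be faster than $n^{-1/2}$, and even than $n^{-1}$. Their proof
has four steps.
\begin{enumerate}
\item[(a)] The smallest eigenvalue of the expected local design matrix is
bounded from below. The support may have almost any shape, so this is a
minimization over all normalized polynomials and all compact subsets of a ball
with a given volume. It is settled by an appeal to compactness.
\item[(b)] The bound is transferred to the random design matrix by Bernstein's
inequality for each entry and a perturbation estimate.
\item[(c)] The estimation error is split into three terms, two of which need
Bernstein's inequality again.
\item[(d)] The resulting exponential inequality is turned into a risk bound by
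dyadic peeling of the values of $|\eta-1/2|$.
\end{enumerate}
This exponential inequality has become a standard tool [cf.\ its extensions in
Hu, Kallus and Mao (2019) and Gur, Momeni and Wager (2019)], and the passage
through the expected design matrix remains the usual one [for a recent
instance see Holzmann and Meister (2026)]. Step (b) can be delegated to a
general theorem on random matrices [Tropp (2012), Koltchinskii and Mendelson
(2015), Oliveira (2016)]. These theorems, however, require a nondegeneracy
bound that is uniform over all directions, so that step (a) is still needed.

The point of this note is that {\it both (a) and (b) can be dropped}. Let $M$
be the dimension of the space of polynomials being fitted. Almost every
$M$-tuple of points has a nonsingular design matrix, because a nonzero
polynomial, here a determinant, vanishes only on a null set. The smallest
eigenvalue is superadditive. Hence, if we divide the nearby sample points into
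$M$-tuples, the smallest eigenvalue of the whole design matrix is at least a sum
of independent positive random variables, and its Laplace transform is bounded
by the binomial formula. The support enters only through its local volume. The
other two changes are more routine: (c) becomes one use of $e^z\le1+z+z^2$,
and (d) becomes one use of Fubini's theorem. The only probability inequality
that we quote for the upper bound is Markov's.

The ingredients are classical. Almost sure nonsingularity of sample matrices
is treated by Okamoto (1973). Bounding a smallest eigenvalue by a sum over
blocks of observations is a known way to get negative moments of information
matrices in time series [Findley and Wei (2002), Chan and Ing (2011)].
Extracting a uniform component from a distribution is Doeblin's device. We have
not seen them used to replace (a) and (b). The estimator, and the expression of
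its error through the normal equations, are as in Audibert and Tsybakov (2005).

One hypothesis of the original statement has to be corrected. It admits some
heavy-tailed kernels for which the conclusion is false (Proposition
\ref{prop:kernel}). We therefore assume the moment condition that the original
proof also needs. It is automatic for bounded kernels with compact support or
exponential decay. Nothing is added to the assumptions on $P$, and all
$\alpha\ge0$, $\beta>0$, $d\ge1$ and $n\ge1$ are covered. We also prove the
matching lower bound. We do not revisit the results of Audibert and Tsybakov on
sieve classifiers without the strong density assumption.

\section{Notation and definitions}

We write $\|\cdot\|$ for the Euclidean norm, $\ball(x,r)$ for a closed ball,
$\lambda$ for Lebesgue measure, and $\Lambda(G)=\min_{\|w\|=1}w^TGw$ for the
smallest eigenvalue of a symmetric matrix $G$. This formula shows that
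\begin{equation}\label{super}
\Lambda(G+G')\ge\Lambda(G)+\Lambda(G').
\end{equation}

Fix $\beta>0$ and let $\ell$ be the largest integer with $\ell<\beta$. Let
$U(u)=(u^s)_{|s|\le\ell}\in\R^M$ be the vector of all monomials of degree at
most $\ell$ in $u\in\R^d$. The index $s=0$ corresponds to the constant
monomial. The {\it H\"older class} $\Sigma(\beta,L,\R^d)$ consists of the
functions $\varphi\in C^\ell(\R^d)$ whose Taylor polynomials $\varphi_x$ of
degree $\ell$ at $x$ satisfy
$$
|\varphi(x')-\varphi_x(x')|\le L\|x'-x\|^\beta\qquad\text{for all }x,x'\in\R^d.
$$
A set $A$ is {\it $(c_0,r_0)$-regular} if
$\lambda[A\cap\ball(x,r)]\ge c_0\lambda[\ball(x,r)]$ whenever $x\in A$ and
$0<r\le r_0$.

\begin{defn}
Let $c_0,r_0>0$, $0<\mu_{\min}<\mu_{\max}<\infty$ and a compact
$\mathcal C\subset\R^d$ be given. The {\bf strong density assumption} means
that $P_X$ has a density with values in $[\mu_{\min},\mu_{\max}]$ on some
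compact $(c_0,r_0)$-regular set $A\subseteq\mathcal C$, and equal to zero
elsewhere. The class $\PS$ consists of all $P$ that satisfy this assumption and
(MA) and have $\eta\in\Sigma(\beta,L,\R^d)$.
\end{defn}

Except in Proposition \ref{prop:kernel}, the kernel $K:\R^d\to[0,\infty)$ is a
Borel function such that
\begin{eqnarray}
&&K(u)\ge c\ \text{ for }\|u\|\le c,\ \text{ with some }c>0,\label{K1}\\
&&W(u)\triangleq(1+\|u\|)^{\ell+\beta}K(u)\ \text{ is bounded and integrable}.
\label{K2}
\end{eqnarray}
Decreasing $c$ preserves (\ref{K1}) and only widens the range of bandwidths in
Theorem \ref{th:exp}, so we take $c\le r_0$. Given a point $x$ and a bandwidth
$h>0$, put
$$
m=nh^d,\qquad u_i=\frac{X_i-x}{h},\qquad
G=\sum_{i=1}^nK(u_i)U(u_i)U(u_i)^T .
$$
When the {\it design matrix} $G$ is invertible, the criterion
$\sum_iK(u_i)[Y_i-\theta^TU(u_i)]^2$ has the unique minimizer
$\hat\theta=G^{-1}\sum_iK(u_i)U(u_i)Y_i$.

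\begin{defn}
The {\bf locally polynomial estimator} $\heta^*(x)$ is the point of $[0,1]$
nearest to $\hat\theta_0$ if $n\ge2$ and $\Lambda(G)>m/\log n$, and is $0$
otherwise. The associated classifier is $\hf^*=\one_{\{\heta^*\ge1/2\}}$.
\end{defn}

This is the estimator of Audibert and Tsybakov (2005), whose matrix $\bar B$ is
$G/m$.

\section{Fast rates under the strong density assumption}

The three theorems of this section carry the same numbers as in Audibert and
Tsybakov (2005, 2007). We begin with the passage from regression to
classification, which is their result 3.1 with an explicit constant.

\begin{lem}\label{lem:margin}
Let $P$ satisfy (MA) and let $C_1,a_n>0$. Suppose that, for $P_X$-almost all
$x$ and all $\delta>0$, an estimator $\heta$ satisfies
$\PP(|\heta(x)-\eta(x)|\ge\delta)\le C_1e^{-a_n\delta^2}$. Then
$\hf=\one_{\{\heta\ge1/2\}}$ satisfies
$$
\exc(\hf)\le2C_0C_1\,\Gamma\Big(\frac{3+\alpha}2\Big)\,a_n^{-(1+\alpha)/2}.
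$$
\end{lem}

\begin{proof}
Let $\Delta=|\eta(X)-1/2|$, and let $T>0$ be independent of $X$ with
$\PP(T\ge t)=e^{-a_nt^2}$. If $\hf(x)\ne f^*(x)$, then
$|\heta(x)-\eta(x)|\ge|\eta(x)-1/2|$. Using (\ref{excess}), and then (MA)
conditionally on $T$, we get
$$
\exc(\hf)\le2C_1\E\big[\Delta e^{-a_n\Delta^2}\big]
=2C_1\E\big[\Delta\one_{\{0<\Delta\le T\}}\big]
\le2C_0C_1\E T^{1+\alpha}.
$$
Since $a_nT^2$ is a standard exponential variable, this is the stated bound.
\end{proof}

The hypothesis of the lemma is supplied by the following exponential
inequality.

\begin{thm}\label{th:exp}
Let $\eta\in\Sigma(\beta,L,\R^d)$ and let the strong density assumption hold.
There are $C_1,C_2,C_3>0$, depending only on $\beta$, $d$, $L$, $c_0$, $r_0$,
$\mu_{\min}$, $\mu_{\max}$ and $K$, such that
\begin{equation}\label{expon}
\PP\big(|\heta^*(x)-\eta(x)|\ge\delta\big)\le C_1\exp(-C_2nh^d\delta^2)
\end{equation}
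for all $x\in A$, $n\ge1$, $0<h\le r_0/c$ and $\delta\ge C_3h^\beta$. If
$h=n^{-1/(2\beta+d)}$, then (\ref{expon}) holds for all $\delta>0$.
\end{thm}

\begin{proof}
This is done in Section \ref{sec:exp}.
\end{proof}

Taking $a_n=C_2n^{2\beta/(2\beta+d)}$ in Lemma \ref{lem:margin}, we obtain the
main theorem.

\begin{thm}\label{th:main}
With $h=n^{-1/(2\beta+d)}$, for every $n\ge1$,
$$
\sup_{P\in\PS}\exc(\hf^*)\le Cn^{-\frac{\beta(1+\alpha)}{2\beta+d}},
\qquad C=2C_0C_1C_2^{-(1+\alpha)/2}\,\Gamma\Big(\frac{3+\alpha}2\Big).
$$
\end{thm}

The exponential rate of Audibert and Tsybakov for ``$\alpha=\infty$'' follows
as well. If $P_X(0<|\eta(X)-1/2|\le t_0)=0$ for some $t_0>0$, fix $h\le r_0/c$
with $C_3h^\beta\le t_0$. Then (\ref{excess}) and (\ref{expon}) give
$\exc(\hf^*)\le C_1\exp(-C_2h^dt_0^2\,n)$.

We now comment on the kernel. In place of (\ref{K2}), Audibert and Tsybakov
assume
\begin{equation}\label{KAT}
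\int K=1,\qquad\int(1+\|u\|^{4\beta})K^2(u)\,du<\infty,\qquad
\sup_u\,(1+\|u\|^{2\beta})K(u)<\infty .
\end{equation}
These conditions make $W$ bounded, but not necessarily integrable.
Integrability is needed for the bias term $\E T_i^{(s,2)}$ in Section 6.1 of
Audibert and Tsybakov (2005). That term is bounded there by an integral of
$\|u\|^{|s|+\beta}K^2(u)$, whereas its definition gives
$\|u\|^{|s|+\beta}K(u)$. The next result shows that no other proof can avoid
the condition.

\begin{prop}\label{prop:kernel}
Let $\beta\le1$ and $\alpha=d/\beta$, and let $K$ satisfy (\ref{K1}) and
(\ref{KAT}) but not (\ref{K2}). Then the remaining parameters of $\PS$ can be
chosen so that, with $h=n^{-1/(2\beta+d)}$,
$$
n^{\frac{\beta(1+\alpha)}{2\beta+d}}\sup_{P\in\PS}\exc(\hf^*)\to\infty,
\qquad n\to\infty .
$$
\end{prop}

\begin{proof}
This is done in Section \ref{sec:kernel}.
\end{proof}

An example is $d=3$, $\beta=1$ and $K(u)$ proportional to $(1+\|u\|)^{-4}$.
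Thus, for $\beta\le1$, a kernel admitted by the original statement attains the
rate on every class $\PS$ if and only if it satisfies (\ref{K2}). For $\beta>1$
we make no claim about kernels that violate (\ref{K2}); the original proof does
not cover them either.

Finally, the rate is optimal when $\alpha\beta\le d$. A lower bound requires
some compatibility between the constants that define $\PS$, since the class can
be empty. The original proof is also written for suitable values of these
constants. We make one choice explicit.

\begin{thm}\label{th:lower}
Let $L,\beta>0$ and $0\le\alpha\le d/\beta$. Suppose that, for some $a>0$,
$$
[0,a]^d\subseteq\mathcal C,\qquad\mu_{\min}\le(2/a)^d\le\mu_{\max},\qquad
r_0\le a,\qquad c_0\le(8\sqrt d)^{-d}.
$$
If $\alpha\beta=d$, suppose also that $C_0$ is large enough in terms of
$\beta,d,L,a$. Then there is $C>0$ such that, for all $n\ge1$ and all
classifiers $\hf$,
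$$
\sup_{P\in\PS}\exc(\hf)\ge Cn^{-\frac{\beta(1+\alpha)}{2\beta+d}} .
$$
\end{thm}

\begin{proof}
This is done in Section \ref{sec:lower}.
\end{proof}

\section{Proofs}

Theorem \ref{th:main} depends only on Lemma \ref{lem:margin} and Section
\ref{sec:exp}.

\subsection{Proof of Theorem \ref{th:exp}}\label{sec:exp}

Fix $x\in A$ and $0<h\le r_0/c$, and recall that $m=nh^d$. The following lemma
replaces steps (a) and (b). It uses no property of the kernel beyond
(\ref{K1}).

\begin{lem}\label{lem:design}
There is $\gamma\in(0,1]$, depending only on $d,\ell,c,c_0,\mu_{\min}$, such
that
$$
\PP\big(\Lambda(G)\le\gamma m\big)\le2^Me^{-\gamma m}.
$$
\end{lem}

\begin{proof}
Let $B=\ball(0,c)$. For $v=(v_1,\dots,v_M)\in B^M$ put
$$
g(v)=\Lambda\Big(c\sum_{j=1}^MU(v_j)U(v_j)^T\Big).
$$
Then $g(v)>0$ unless $\det(U(v_1),\dots,U(v_M))=0$. The monomials are linearly
independent, so the vectors $U(u)$ span $\R^M$, and this determinant is a
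nonzero polynomial in $v$. Hence $g>0$ almost everywhere. By dominated
convergence there is $\tau=\tau(d,\ell,c,c_0)>0$ with
\begin{equation}\label{tau}
\int_{B^M}e^{-\tau g(v)}\,dv\le\big(c_0\lambda[B]/2\big)^M .
\end{equation}

The set $S=\{u\in B:x+hu\in A\}$ has $\lambda[S]\ge c_0\lambda[B]$ by
regularity, and on $S$ the density of $u_i$ is at least $\mu_{\min}h^d$. We may
therefore generate the $u_i$ independently as follows. With probability
$p=\mu_{\min}h^d\lambda[S]$ the point is {\it marked} and drawn uniformly from
$S$. Otherwise it is drawn from the remaining part of its law.

Condition on which points are marked, let $N$ be their number, and form from
them, in order of index, $\lfloor N/M\rfloor$ disjoint $M$-tuples. These tuples
are independent and uniform on $S^M$, so each has $\E e^{-\tau g}\le2^{-M}$ by
(\ref{tau}). All terms of $G$ are positive semidefinite, so (\ref{K1}) and
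(\ref{super}) show that $\Lambda(G)$ is at least the sum of $g$ over the
tuples. As $N$ is binomial,
$$
\E e^{-\tau\Lambda(G)}\le\E\,2^{-M\lfloor N/M\rfloor}\le2^M\,\E\,2^{-N}
=2^M(1-p/2)^n\le2^Me^{-np/2}.
$$
Choose $\gamma\in(0,1]$ with $(1+\tau)\gamma\le c_0\mu_{\min}\lambda[B]/2$.
Then $np/2\ge(1+\tau)\gamma m$, and Markov's inequality gives the lemma.
\end{proof}

Define $\theta\in\R^M$ by $\eta_x(x+hu)=\theta^TU(u)$, so that
$\theta_0=\eta(x)\in[0,1]$. When $G$ is invertible,
\begin{equation}\label{normal}
\hat\theta-\theta=G^{-1}Z,\qquad\text{where}\quad
Z\triangleq\sum_{i=1}^nK(u_i)U(u_i)\big[Y_i-\eta_x(X_i)\big].
\end{equation}
A coordinate $Z_s$ is a sum of $n$ independent copies of
$\zeta=K(u_1)u_1^s[Y_1-\eta_x(X_1)]$. Since $|Y_1-\eta(X_1)|\le1$ and
$|\eta(X_1)-\eta_x(X_1)|\le Lh^\beta\|u_1\|^\beta$, we have
$$
|\zeta|\le(1+Lh^\beta)W(u_1),\qquad
\big|\E[\zeta\mid X_1]\big|\le Lh^\beta W(u_1).
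$$
Now $W$ is bounded, $\E W(u_1)\le\mu_{\max}h^d\int W$ and $h\le r_0/c$. So
there is $D\ge1$, depending only on the parameters listed in the theorem, with
$$
|\zeta|\le D,\qquad|\E\zeta|\le Dh^{d+\beta},\qquad\E\zeta^2\le Dh^d .
$$
Let $h^\beta\le t\le1/D$. The inequality $e^z\le1+z+z^2$, valid for $|z|\le1$,
gives $\E e^{\pm t\zeta}\le1+2Dh^dt^2$. Hence
$\E e^{\pm tZ_s}\le e^{2Dmt^2}$, and by Markov's inequality
\begin{equation}\label{score}
\PP\big(|Z_s|\ge3Dmt\big)\le2e^{-Dmt^2}.
\end{equation}

Put $C_3=3D\sqrt M/\gamma$ and $C_2=D/C_3^2\le\gamma$. For $\delta>1$ the left
side of (\ref{expon}) is zero. Let $C_3h^\beta\le\delta\le1$, so that
$t=\delta/C_3$ is admissible in (\ref{score}), and suppose first that
$\log n\ge1/\gamma$. If $\Lambda(G)>\gamma m$ and $|Z_s|<3Dmt$ for all $s$,
then $\Lambda(G)>m/\log n$, and (\ref{normal}) gives
$$
|\heta^*(x)-\eta(x)|\le\|\hat\theta-\theta\|\le\frac{\|Z\|}{\Lambda(G)}
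<\frac{3D\sqrt M\,t}{\gamma}=\delta .
$$
By Lemma \ref{lem:design} and (\ref{score}), the left side of (\ref{expon}) is
therefore at most
$$
2^Me^{-\gamma m}+2Me^{-Dmt^2}\le(2^M+2M)\,e^{-C_2m\delta^2}.
$$

Two cases remain. If $\log n<1/\gamma$ and $\delta\le1$, then
$m\delta^2\le e^{1/\gamma}(r_0/c)^d$. If $h=n^{-1/(2\beta+d)}$, which is at
most $1\le r_0/c$, and $\delta<C_3h^\beta$, then $m\delta^2\le C_3^2$. In both
cases the right side of (\ref{expon}) is at least $1$ once $C_1$ is large
enough. This proves Theorem \ref{th:exp}, and with it Theorem \ref{th:main}.

\subsection{Proof of Theorem \ref{th:lower}}\label{sec:lower}

Like Audibert and Tsybakov (2005), we use Assouad's method with bumps that are
constant on the support [cf.\ Tsybakov (2009), Chapter 2]. We take $P_X$ to be
uniform on a product set, which makes the assumptions easy to verify.

Divide $[0,a]$ into $q$ intervals of length $\rho=a/q$, and let $J$ be the
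union of their closed middle halves. Let $P_X$ be uniform on $A=J^d$. Its
density is $(2/a)^d$, and $A$ consists of $q^d$ cubes $A_j$, with centers $z_j$
and mass $w=q^{-d}$ each. For $y\in J$ and $0<r\le a$ we have
$\lambda[J\cap[y-r,y+r]]\ge r/4$. Indeed, if $r\le\rho$, the component of $J$
containing $y$ suffices. If $r>\rho$, then $[y-r,y+r]\cap[0,a]$ contains
$\lfloor r/\rho\rfloor\ge r/(2\rho)$ nonoverlapping intervals of length $\rho$,
each meeting $J$ in measure $\rho/2$. Since $\ball(x,r)$ lies between the cubes
centered at $x$ with half-sides $r/\sqrt d$ and $r$, the set $A$ is
$((8\sqrt d)^{-d},a)$-regular. So the strong density assumption holds.

Fix a smooth $\psi:\R^d\to[0,1]$ equal to $1$ on $[-1/4,1/4]^d$ and to $0$
outside $[-1/3,1/3]^d$. For $k\le q^d$ and $\sigma\in\{-1,1\}^k$, let
$P_\sigma$ have marginal $P_X$ and regression function
$$
\eta_\sigma(x)=\frac12+\frac b2\,\Psi_\sigma(x/\rho),\qquad
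\Psi_\sigma(y)=\sum_{j=1}^k\sigma_j\psi(y-z_j/\rho),\qquad b=\kappa q^{-\beta}.
$$
The bumps have disjoint supports, so the derivatives of $\Psi_\sigma$ of orders
$\ell$ and $\ell+1$ are bounded uniformly in $q,k,\sigma$. Its Taylor remainder
at distance $r$ is thus at most $C\min(r^\ell,r^{\ell+1})\le Cr^\beta$. Hence
$\eta_\sigma\in\Sigma(\beta,L,\R^d)$ for a suitable
$\kappa=\kappa(\beta,d,L,a)\in(0,1/2]$.

Let $\vartheta=\min\{1,C_0(\kappa/2)^\alpha\}$, and fix an integer $q_0\ge1$
with $\vartheta q_0^{d-\alpha\beta}\ge1$. This is possible if $\alpha\beta<d$,
and also if $C_0\ge(2/\kappa)^\alpha$. Take
$$
q=q_0\big\lceil n^{1/(2\beta+d)}\big\rceil,\qquad
k=\big\lfloor\vartheta q^{d-\alpha\beta}\big\rfloor\ge
\vartheta q^{d-\alpha\beta}/2 .
$$
We have $|\eta_\sigma-1/2|=b/2$ on $A_1\cup\dots\cup A_k$, a set of mass
$kw\le C_0(b/2)^\alpha$, and $\eta_\sigma=1/2$ on the rest of $A$. So (MA)
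holds, and $P_\sigma\in\PS$.

Let $\sigma$ and $\sigma'$ differ only in coordinate $j$. The Hellinger
affinity of $P_\sigma$ and $P_{\sigma'}$ is
$H=1-w+w\sqrt{1-b^2}\ge1-wb^2$, and $nwb^2\le\kappa^2\le1/4$. At $x\in A_j$ the
two Bayes rules disagree. Therefore the probabilities of
$\{\hf(x)\ne f^*(x)\}$ under the two laws add up to at least
$$
\int\min\big(dP_\sigma^{\otimes n},dP_{\sigma'}^{\otimes n}\big)
\ge\tfrac12H^{2n}\ge\tfrac12(1-2nwb^2)\ge\tfrac14 .
$$
The first inequality is Le Cam's, and follows from the Cauchy--Schwarz
inequality $H^{2n}\le\int\min\cdot\int\max$. Averaging (\ref{excess}) over
$\sigma$, we find that some $P_\sigma$ has
$$
\exc(\hf)\ge kwb/8\ge\vartheta\kappa\,q^{-\beta(1+\alpha)}/16 .
$$
Since $q\le2q_0n^{1/(2\beta+d)}$, the theorem follows.

\subsection{Proof of Proposition \ref{prop:kernel}}\label{sec:kernel}

Here $\ell=0$, the kernel is bounded, $\int K=1$ and
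$\int\|u\|^\beta K(u)\,du=\infty$. Fix $\omega\ge1$, put $r=\omega h$, and let
$n$ be so large that $r\le1/8$. Let $P_X$ be uniform on the set $A$ below, and
define $\eta$ by
$$
A=\ball(0,r)\cup\{3r\le\|y\|\le1\},\qquad
2\eta(y)-1=\min(\|y\|,1)^\beta-(2r)^\beta .
$$

We check that these laws belong to one class $\PS$, independent of $\omega$ and
$n$. Clearly $\eta\in\Sigma(\beta,1/2,\R^d)$. The value $\mu$ of the density
lies in $[1/v_d,2/v_d]$, where $v_d=\lambda[\ball(0,1)]$. On $A$ we have
\begin{equation}\label{gap}
|2\eta(y)-1|\ge c_\beta\max(\|y\|,r)^\beta,\qquad c_\beta=1-(2/3)^\beta .
\end{equation}
Together with $P_X(\|X\|\le t)\le2t^d$, this gives (MA) with $\alpha=d/\beta$.
For regularity, let $y\in A$ and $t\le1/2$. If $y$ is in the outer shell, then
$A\cap\ball(y,t)$ contains a ball of radius $t/2$. If $\|y\|\le r$ and
$t\le8r$, it contains one of radius $t/8$. If $\|y\|\le r$ and $t>8r$, it
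contains one of radius $t/4$, because the shell is within distance $t/2$ of
$y$. So $A$ is $(8^{-d},1/2)$-regular.

Let $\|x\|\le r$, so that $f^*(x)=0$, and put
$V=m^{-1}\sum_iK(u_i)(2Y_i-1)$. If $4\omega\le\|u\|\le1/(2h)$, then $x+hu\in A$
and $\|x+hu\|\ge h\|u\|/2$. Hence
\begin{eqnarray*}
\E V&=&\mu\int_{\{x+hu\in A\}}\big[\|x+hu\|^\beta-(2r)^\beta\big]K(u)\,du\\
&\ge&\mu h^\beta\Big[\int_{\{4\omega\le\|u\|\le1/(2h)\}}
(\|u\|/2)^\beta K(u)\,du-(2\omega)^\beta\Big].
\end{eqnarray*}
The last bracket tends to infinity with $n$, while the variance of $V$ is at
most $\mu m^{-1}\int K^2=\mu h^{2\beta}\int K^2$. By Chebyshev's inequality and
Lemma \ref{lem:design}, with probability tending to $1$ uniformly in $x$ we
have both $V>0$ and $\Lambda(G)>m/\log n$. On this event $\hf^*(x)=1$, since
$\hat\theta_0$ is the mean of the $Y_i$ with weights $K(u_i)$. Now
(\ref{excess}), (\ref{gap}) and $P_X(\ball(0,r))\ge r^d$ give
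$$
\exc(\hf^*)\ge(1-o(1))\,c_\beta r^{\beta+d}
=(1-o(1))\,c_\beta\,\omega^{\beta+d}\,n^{-\frac{\beta(1+\alpha)}{2\beta+d}} .
$$
As $\omega$ is arbitrary, the proposition is proved.

{\footnotesize
\begin{thebibliography}{99}

\bibitem{AT05} Audibert, J.-Y. and Tsybakov, A. B. (2005). Fast learning rates
for plug-in classifiers under the margin condition. arXiv:math/0507180.

\bibitem{AT07} Audibert, J.-Y. and Tsybakov, A. B. (2007). Fast learning rates
for plug-in classifiers. {\it Ann. Statist.} {\bf 35} 608--633.

\bibitem{CI11} Chan, N. H. and Ing, C.-K. (2011). Uniform moment bounds of
Fisher's information with applications to time series. {\it Ann. Statist.}
{\bf 39} 1526--1550.

\bibitem{DGL96} Devroye, L., Gy\"orfi, L. and Lugosi, G. (1996). {\it A
Probabilistic Theory of Pattern Recognition.} Springer, New York.

\bibitem{FW02} Findley, D. F. and Wei, C.-Z. (2002). AIC, overfitting
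principles, and the boundedness of moments of inverse matrices for vector
autoregressions and related models. {\it J. Multivariate Anal.} {\bf 83}
415--450.

\bibitem{GMW19} Gur, Y., Momeni, A. and Wager, S. (2019). Smoothness-adaptive
contextual bandits. arXiv:1910.09714.

\bibitem{HM26} Holzmann, H. and Meister, A. (2026). Local polynomial density
ratio estimation. arXiv:2609.38412.

\bibitem{HKM19} Hu, Y., Kallus, N. and Mao, X. (2019). Smooth contextual
bandits: bridging the parametric and non-differentiable regret regimes.
arXiv:1909.02553.

\bibitem{KM15} Koltchinskii, V. and Mendelson, S. (2015). Bounding the smallest
singular value of a random matrix without concentration. {\it Int. Math. Res.
Not.} {\bf 2015} 12991--13008.

\bibitem{MT99} Mammen, E. and Tsybakov, A. B. (1999). Smooth discrimination
analysis. {\it Ann. Statist.} {\bf 27} 1808--1829.

\bibitem{O73} Okamoto, M. (1973). Distinctness of the eigenvalues of a
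quadratic form in a multivariate sample. {\it Ann. Statist.} {\bf 1} 763--765.

\bibitem{O16} Oliveira, R. I. (2016). The lower tail of random quadratic forms
with applications to ordinary least squares. {\it Probab. Theory Related
Fields} {\bf 166} 1175--1194.

\bibitem{T12} Tropp, J. A. (2012). User-friendly tail bounds for sums of random
matrices. {\it Found. Comput. Math.} {\bf 12} 389--434.

\bibitem{T09} Tsybakov, A. B. (2009). {\it Introduction to Nonparametric
Estimation.} Springer, New York.

\end{thebibliography}}

\end{document}
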